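\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{known}{Theorem}
\renewcommand{\theknown}{\Alph{known}}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\qb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}

\title{The Guo--Jouhet--Zeng positivity theorem\\ from Pascal's rule}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Guo, Jouhet and Zeng, generalizing a theorem of Calkin, proved that an
alternating sum of cyclic products of $q$-binomial coefficients is a
$q$-binomial coefficient times a polynomial with nonnegative integer
coefficients. We prove the full theorem by one short induction that uses only
the $q$-Pascal rule and the reflections $k\mapsto-k$ and $k\mapsto-1-k$.
The proof needs no summation formula and no multiple sum. It also shows that at
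$q=1$ the quotient counts chains of monotone maps whose composite is zero.
An independent appendix gives short proofs of the other two principal results
of their paper.
\end{abstract}

\section{Introduction}

Let $\N=\{0,1,2,\dots\}$. Put $(q)_n=(1-q)(1-q^2)\cdots(1-q^n)$ for $n\ge0$ and
$1/(q)_n=0$ for $n<0$, so that $1/(q)_{n-1}=(1-q^n)/(q)_n$ for every $n\in\Z$.
For $N\in\N$ and $K\in\Z$ let
\[
\qb NK=\frac{(q)_N}{(q)_K(q)_{N-K}}.
\]
For $N\ge1$ and all $K\in\Z$ we have the two forms of Pascal's rule,
\begin{equation}\label{pascal}
\qb NK=q^{N-K}\qb{N-1}{K-1}+\qb{N-1}{K}=\qb{N-1}{K-1}+q^K\qb{N-1}{K}.
\end{equation}
In particular $\qb NK\in\N[q]$. Our subject is the following theorem.

\begin{known}[Guo, Jouhet and Zeng {\cite[Theorem 1.3]{GJZ}}]\label{A}
Let $n_1,\dots,n_m$ be positive integers, let $n_{m+1}=n_1$, and let
$0\le j\le m-1$. Then
\[
S(n_1,\dots,n_m;j):=\qb{n_1+n_m}{n_1}^{-1}\sum_{k=-n_1}^{n_1}(-1)^k
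q^{jk^2+\binom k2}\prod_{i=1}^m\qb{n_i+n_{i+1}}{n_i+k}\ \in\ \N[q].
\]
\end{known}

The range of $j$ is best possible, since $S(1,\dots,1;j)=(1+q)^{m-1}-q^j$.

\paragraph{Previous proofs.}
Calkin \cite{Calkin} proved by arithmetic methods that $\binom{2n}n$ divides
$\sum_k(-1)^k\binom{2n}{n+k}^m$. Miki\'c \cite{Mikic} gave another proof of
that special case. The simplest proof of Theorem~\ref{A} known to me is the
original one in \cite{GJZ}. It has three ingredients.
\begin{enumerate}
\item A limiting case of the $q$-Pfaff--Saalsch\"utz sum, followed by a
rearrangement of a double sum, reduces $(m,j)$ to $(m-1,j-1)$.
\item The $q$-binomial theorem and a limiting case of the $q$-Dixon sum give
the initial values.
\item The reduction does not settle $j=0$. That case is treated by a reciprocity
under $q\mapsto1/q$ and a degree bound.
\end{enumerate}
For $j=m-1$, the same paper gives a second proof from Andrews' multiple series
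transformation. The scheme of reduction, reciprocity and degree bound is still
in use: see Liu's 2026 proof \cite{Liu} of a related conjecture of Guo.

\paragraph{What is new.}
Section~\ref{main} is a complete proof of Theorem~\ref{A} that uses none of
these ingredients. Its only input is \eqref{pascal}, and it treats all $m$ and
$j$ at once. Each $n_i$ occurs in two neighbouring binomial coefficients, and
the idea is to let the two occurrences differ by $1$ for the first $p$ indices
$i$. Pascal's rule then moves $p$ to $p\pm1$. At $p=m$ the sum vanishes by
symmetry, and at $p=0$ another symmetry sends it back to $p=1$. This proves a
more general statement, Theorem~\ref{T}. Section~\ref{count} reads off from the
proof a counting interpretation of $S$ at $q=1$. I have not found this proof or
this interpretation in the literature.

The paper \cite{GJZ} also contains an explicit formula for the case $j=m-1$,
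and a positivity theorem that answers a question of Zudilin. For completeness,
the appendix proves both, again without any summation formula. The proof of
Theorem~\ref{A} depends on neither Section~\ref{count} nor the appendix.

\paragraph{Credit.}
Treating alternating sums by recurrences, with cancellation at the boundary,
is classical when each term has one $q$-binomial factor (Schur \cite{Schur},
Andrews et al.\ \cite{ABBBFV}) or two (Burge \cite{Burge}). Symmetrizing under
$k\mapsto-k$ is also a familiar device; see Paule \cite{Paule}. The
contribution here is a family of sums for which these elementary steps close
up, for any number of factors and with the division by $\qb{n_1+n_m}{n_1}$
included.

\section{The proof}\label{main}

Fix $m\ge1$ and $0\le j\le m-1$, and let $e_1,\dots,e_m$ be the unit vectors of
$\Z^m$. For $0\le p\le m$, say that a pair of vectors $a,b\in\N^m$ has
\emph{type $p$} if $a-b=e_1+\dots+e_p$. For such a pair and an integer $s$, put
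$b_{m+1}=b_1$ and
\[
F_s(a,b)=\qb{a_m+b_1}{a_m}^{-1}\sum_{k\in\Z}(-1)^kq^{jk^2+\binom k2+sk}
\prod_{i=1}^m\qb{a_i+b_{i+1}}{a_i+k}.
\]

\begin{thm}\label{T}
Let $(a,b)$ have type $p$, and let $s,t$ be integers with
\begin{equation}\label{box}
s+t=p+1,\qquad 0\le s\le j+1,\qquad 0\le t\le m-j.
\end{equation}
Then $F_s(a,b)\in\N[q]$.
\end{thm}

Theorem~\ref{A} is the case $a=b=(n_1,\dots,n_m)$, $p=0$, $(s,t)=(0,1)$.

\begin{proof}
We use induction on $\sum_i(a_i+b_i)$. Up to a factor independent of $k$, the
product in $F_s(a,b)$ equals
\[
W(k)=\prod_{i=1}^m\frac1{(q)_{a_i+k}\,(q)_{b_i-k}}.
\]

\emph{Case 1: some $a_i$ is $0$.} Then $b_i=0$ too, so only the term $k=0$
survives, and $F_s(a,b)=\prod_{h=1}^{m-1}\qb{a_h+b_{h+1}}{a_h}\in\N[q]$.
This includes the base of the induction. From now on all $a_i\ge1$.

\medskip
\emph{Case 2: $p=m$.} Then \eqref{box} forces $s=j+1$, so the exponent of $q$
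is $(2j+1)k(k+1)/2$. The substitution $k\mapsto-1-k$ preserves this exponent
and $W(k)$, and reverses the sign $(-1)^k$. Hence $F_s(a,b)=0$.

\medskip
\emph{Case 3: $p=0$.} Then $s\in\{0,1\}$, and the substitution $k\mapsto-k$
gives $F_0(a,b)=F_1(a,b)$. Lowering $b_1$ by $1$ multiplies the $k$th term,
prefactor included, by $(1-q^{b_1-k})/(1-q^{b_1})$. Therefore
\[
F_1(a,b-e_1)=\frac{F_1(a,b)-q^{b_1}F_0(a,b)}{1-q^{b_1}}=F_s(a,b).
\]
The pair $(a,b-e_1)$ has type $1$, and the induction hypothesis applies to it
with $(s,t)=(1,1)$.

\medskip
\emph{Case 4: $0<p<m$.} The positive integers $a_p$ and $b_{p+1}$ occur only
in the $p$th factor of the product. Applying \eqref{pascal} to that factor gives
\begin{align}
F_s(a,b)&=q^{b_{p+1}}F_{s-1}(a-e_p,\,b)+F_s(a,\,b-e_{p+1}),\label{r1}\\
F_s(a,b)&=F_s(a-e_p,\,b)+q^{a_p}F_{s+1}(a,\,b-e_{p+1}).\label{r2}
\end{align}
The pairs on the right have types $p-1$ and $p+1$. If $s>0$ and $t<m-j$, use
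\eqref{r1} and the induction hypothesis with $(s-1,t)$ and $(s,t+1)$.
Otherwise $(s,t)$ is $(0,\,p+1)$ or $(p+1-m+j,\,m-j)$. In both cases $s\le j$
and $t>0$, so we may use \eqref{r2} and the induction hypothesis with $(s,t-1)$
and $(s+1,t)$.
\end{proof}

\section{What the quotient counts}\label{count}

Write $I_n=\{0,1,\dots,n\}$. Call a map $f\colon I_u\to I_v$ \emph{pointed} if
it is weakly increasing and $f(0)=0$. There are $\binom{u+v}u$ such maps.

\begin{cor}
At $q=1$, the value of $S(n_1,\dots,n_m;j)$ is the number of chains of pointed
maps $I_{n_1}\to I_{n_2}\to\dots\to I_{n_m}$ whose composite is identically
zero.
\end{cor}

\begin{proof}
For $(a,b)$ of type $p$, define $\sigma_i\colon I_{b_i}\to I_{a_i}$ by
$\sigma_i(x)=x+a_i-b_i$. Let $M(a,b)$ count the tuples of pointed maps
$f_i\colon I_{a_i}\to I_{b_{i+1}}$, $1\le i<m$, such that
\[
\sigma_mf_{m-1}\sigma_{m-1}\cdots\sigma_2f_1\sigma_1(b_1)=0.
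\]
At $q=1$, the number $F_s(a,b)$ does not depend on $s$ and is determined by the
four cases above. So it suffices to check that $M$ obeys the same four rules.

If some $a_i=0$, then $\sigma_i,\dots,\sigma_m$ are identity maps and every
tuple is counted. If $p=m$, no tuple is counted, since $\sigma_m$ omits the
value $0$. If $p=0$, lowering $b_1$ changes nothing, since $\sigma_1(b_1)=a_1$
both before and after. If $0<p<m$, then $h=\sigma_{p+1}f_p\sigma_p$ runs once
through all weakly increasing maps $I_{b_p}\to I_{a_{p+1}}$. For the pair
$(a-e_p,b)$ it runs through those with $h(0)=0$, and for $(a,b-e_{p+1})$
through those with $h(0)>0$. Hence $M(a,b)=M(a-e_p,b)+M(a,b-e_{p+1})$.
\end{proof}

In particular, Calkin's quotient
$\binom{2n}n^{-1}\sum_k(-1)^k\binom{2n}{n+k}^m$ is the number of ways to write
the zero map of $I_n$ as a composite of $m-1$ pointed maps $I_n\to I_n$.

\appendix
\section{The two companion theorems}

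\begin{known}[{\cite[Theorem 1.2]{GJZ}}]\label{B}
For $m\ge3$ and positive integers $n_1,\dots,n_m$,
\[
S(n_1,\dots,n_m;m-1)=\sum_{n_1=\lambda_0\ge\lambda_1\ge\dots\ge\lambda_{m-2}\ge0}
\ \prod_{i=1}^{m-2}q^{\lambda_i^2}\qb{\lambda_{i-1}}{\lambda_i}
\qb{n_{i+1}+n_{i+2}}{n_{i+1}-\lambda_i}.
\]
\end{known}

\begin{known}[{\cite[Theorem 1.6]{GJZ}}]\label{C}
Let $0\le j\le n$ and $r\ge1$, and put
$\alpha=(r-1)\binom n2+r\binom{j+1}2$. Then
\[
Z:=\qb{2n}n^{-1}\qb{2j}j\sum_{k=j}^n(-1)^{n-k}q^{\alpha+\binom k2-rjk}\,
\frac{1-q^{2k+1}}{1-q^{n+k+1}}\qb{2n}{n-k}\qb{k+j}{k-j}^r\in\N[q].
\]
\end{known}

In \cite{GJZ}, Theorem~\ref{C} is derived from Andrews' transformation, in four
cases according to $r$, and is used to solve Zudilin's $q$-version of Schmidt's
problem. Guo and Zeng \cite{GZ} later solved that problem with the
$q$-Pfaff--Saalsch\"utz sum, and Thanatipanonda \cite{Th} did so with the
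$q$-Zeilberger algorithm.

We observe that both sums are divided differences of products, so that both
theorems follow from Leibniz's rule. The use of such product rules in
$q$-series is known; compare Ismail \cite{Ismail}. The resulting expansions are
in substance the iterates of the recurrences in \cite{GJZ} and \cite{GZ}. The
saving is that the summation formulas are replaced by a check of one two-term
recurrence for each theorem.

\subsection*{Divided differences}

For distinct nodes $x_0,x_1,\dots$, a sequence $f$, and $0\le l\le n$, put
\[
f[l,n]=\sum_{k=l}^nf(k)\prod_{l\le i\le n,\ i\ne k}(x_k-x_i)^{-1}.
\]
Comparing coefficients of $f(k)$ gives the usual recurrence, which determines
the whole array:
\begin{equation}\label{dd}
f[n,n]=f(n),\qquad (x_n-x_l)f[l,n]=f[l+1,n]-f[l,n-1]\quad(l<n).
\end{equation}
The classical Leibniz rule is
\begin{equation}\label{leib}
(fg)[l,n]=\sum_{u=l}^nf[l,u]\,g[u,n].
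\end{equation}
To prove it, multiply the $u$th term by $x_n-x_l=(x_u-x_l)+(x_n-x_u)$ and apply
\eqref{dd} to $f$ and to $g$. The terms $f[l,u]\,g[u+1,n]$ cancel, and what
remains says that the right side satisfies \eqref{dd} for $fg$.

We take $x_k=q^{-k}+q^{k+\varepsilon}$ with $\varepsilon\in\{0,1\}$. Then
\[
x_n-x_l=q^{-n}(1-q^{n-l})(1-q^{n+l+\varepsilon}),
\]
and multiplying these differences together gives
\begin{equation}\label{lag}
f[0,n]=q^{\binom{n+1}2}\sum_{k=0}^n
\frac{(-1)^{n-k}q^{\binom k2}c_k\,f(k)}{(q)_{n-k}(q)_{n+k+\varepsilon}}.
\end{equation}
Here $c_k=1-q^{2k+1}$ if $\varepsilon=1$. If $\varepsilon=0$, then $c_0=1$ and
$c_k=1+q^k$ for $k\ge1$.

\begin{proof}[Proof of Theorem~\ref{B}]
Take $\varepsilon=0$, and for $b\in\N$ let
$w_b(k)=q^{k^2}/\bigl((q)_{b+k}(q)_{b-k}\bigr)$. We claim that
\begin{equation}\label{wtab}
w_b[l,n]=\frac{(-1)^{n-l}q^{\binom{n+1}2+\binom l2}}{(q)_{n-l}(q)_{b+n}(q)_{b-l}}.
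\end{equation}
This holds for $l=n$. For $l<n$, raising $l$ by $1$ multiplies the right side
by $-q^l(1-q^{n-l})(1-q^{b-l})$, and lowering $n$ by $1$ multiplies it by
$-q^{-n}(1-q^{n-l})(1-q^{b+n})$. The first multiplier minus the second is
$x_n-x_l$, so \eqref{dd} proves the claim.

Pairing the terms $k$ and $-k$ in the definition of $S$ and using \eqref{lag},
we get
\[
S(n_1,\dots,n_m;m-1)=(-1)^{n_1}q^{-\binom{n_1+1}2}(q)_{n_1}(q)_{n_m}
\prod_{i=1}^{m-1}(q)_{n_i+n_{i+1}}\cdot(w_{n_m}\cdots w_{n_2})[0,n_1].
\]
By \eqref{leib}, the last factor is the sum of
$\prod_{i=1}^{m-1}w_{n_{i+1}}[\lambda_i,\lambda_{i-1}]$ over all chains
$n_1=\lambda_0\ge\dots\ge\lambda_{m-1}=0$. Inserting \eqref{wtab} gives
\[
S(n_1,\dots,n_m;m-1)=\sum_\lambda
\frac{(q)_{n_1}}{\prod_{i=1}^{m-1}(q)_{\lambda_{i-1}-\lambda_i}}
\prod_{i=1}^{m-2}\frac{q^{\lambda_i^2}(q)_{n_{i+1}+n_{i+2}}}
{(q)_{n_{i+1}-\lambda_i}(q)_{n_{i+2}+\lambda_i}},
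\]
which is the stated formula.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{C}]
Take $\varepsilon=1$ and $g(k)=q^{-jk}\qb{k+j}{2j}$. We claim that, for all
$0\le l\le u$,
\begin{equation}\label{gtab}
g[l,u]=q^{u(u-l-j)}\qb j{u-l}\frac{(q)_l(q)_{l+j}}{(q)_{2j}(q)_u(q)_{u-j}}.
\end{equation}
This holds for $l=u$. For $l<u$, put $L=q^{l+1}$, $U=q^u$ and $J=q^j$. The
recurrence \eqref{dd} for the right side is the identity
\[
(1-LU)(1-LJ/U)=(1-L)(1-LJ)-(LJ/U)(1-U)(1-U/J)
\]
multiplied by
$q^{u(u-l-j-1)}\qb j{u-l-1}(q)_l(q)_{l+j}/\bigl((q)_{2j}(q)_u(q)_{u-j}\bigr)$.
This proves the claim.

In particular $g[0,j]=1/(q)_{2j}$, and $g[0,u]=0$ for $u\ne j$. For $l\ge j$,
the last fraction in \eqref{gtab} equals
$\qb{l+j}{2j}\,(q)_l(q)_{l-j}/\bigl((q)_u(q)_{u-j}\bigr)$. By \eqref{lag},
\[
Z=q^{\alpha-\binom{n+1}2}\qb{2j}j(q)_n^2\cdot(g^r)[0,n].
\]
Expand $(g^r)[0,n]$ by \eqref{leib}. The ratios of factorials telescope, and
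we obtain
\[
Z=\qb nj\sum_{j=l_1\le\dots\le l_r=n}q^{E}
\prod_{i=2}^r\qb j{l_i-l_{i-1}}\qb{l_{i-1}+j}{2j},
\]
where $E=\alpha-\binom{n+1}2+\sum_{i=2}^rl_i(l_i-l_{i-1}-j)$. Finally, the
identities $u(u-l)=\binom{u+1}2-\binom{l+1}2+\binom{u-l}2$ and
$\binom n2+\binom{j+1}2=\binom{n-j}2+nj$ give
\[
E=\sum_{i=2}^r\left(\binom{n-j}2+j(n-l_i)+\binom{l_i-l_{i-1}}2\right)\ge0.
\]
Hence $Z\in\N[q]$.
\end{proof}

\end{document}
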